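\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Marking}{Marking Theorem}
\newtheorem*{Lifting}{Lifting Lemma}
\newtheorem*{Realization}{Realization Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Assumption}{Assumption A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\aug}{\mathfrak a}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rk}{\operatorname{rk}_p}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[On Inaudible Properties of Number Rings]{On inaudible properties of number rings -- Class field towers of fields with the same zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

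\begin{abstract}
We realize transplantable graphs with labelled loops by number fields, with the labels recording ramified primes. For every prime $p$, this gives two fields with the same Dedekind zeta function, and even with isomorphic adele rings, one of which has class number prime to $p$ while the other has an infinite $p$-class field tower. Moreover, any finitely many finite $p$-groups occur simultaneously as the $p$-class tower groups of such fields. The arithmetic input is a version of Ozaki's theorem with prescribed inertia.
\end{abstract}
\maketitle

\section{Introduction}

The zeta function $\zeta_K$ of a number field $K$ lists the norms of the ideals of $\mathcal O_K$ much as a spectrum lists the frequencies of a drum. Kac's question~\cite{Kac} thus has an arithmetic counterpart, and we study it for the fundamental group. Fix a prime $p$. The $p$-class field tower $K^{\mathrm{ur},p}$ is the maximal everywhere unramified pro-$p$ extension of $K$, and we write
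\[
\Pi_p(K)=\Gal(K^{\mathrm{ur},p}/K).
\]
The abelianization of this group is the $p$-part of the class group $\Cl(K)$. In particular, $\Pi_p(K)$ is trivial precisely if $p$ does not divide the class number $h(K)$. Golod and Shafarevich~\cite{GS} discovered that $\Pi_p(K)$ can be infinite, and no general criterion for its finiteness is known. We ask whether there could be a criterion in terms of the way primes decompose in $K$. In other words, \emph{does $\zeta_K$ determine whether the $p$-class field tower of $K$ is finite?}

Fields with the same zeta function are called arithmetically equivalent. They have the same degree, signature, discriminant and product of class number and regulator, and they all come from Gassmann triples~\cite{Per77}. Their class groups agree at every prime that does not divide the order of the underlying Galois group~\cite{Per78}. Little has been published about the other primes, even for the abelianization of $\Pi_p(K)$. De Smit and Perlis~\cite{dSP} found a pair with different $2$-class numbers, and de Smit~\cite{dS98} computed pairs with different $3$-class numbers, see also~\cite{BdS,dS04}. Bartel and Page~\cite{BP} record the existence of such pairs for every $p$ as an old open problem, and solve its analogue for hyperbolic $3$-manifolds. To our knowledge, the question about finiteness has not been answered for any prime.

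Ozaki~\cite{Oza} proved that every finite $p$-group is of the form $\Pi_p(F)$. Hajir, Maire and Ramakrishna~\cite{HMR} simplified his proof and made it effective, see also~\cite{Kim}. Applied to Sunada's Gassmann triples in $p$-groups~\cite{Sun}, Ozaki's theorem already gives arithmetically equivalent fields with different $p$-class numbers. It cannot answer our question in this way, because fields that lie in the tower of $F$ all have the same tower. Ramification is needed.

Our way of handling it resembles Herbrich's treatment of drums with mixed boundary conditions~\cite{Her}. He encodes a drum by an edge-colored graph whose loops carry signs, tests transplantability by traces, and builds new pairs by substituting graphs into vertices, which leads to wreath products. He observes that connected transplantable graphs have isomorphic fundamental groups if all loops carry the same sign, whereas loops of two kinds make the fundamental group inaudible. In Section~\ref{sec:method}, we introduce marks that tell which loops come from inertia. In Section~\ref{sec:generating}, we use substitution to generate transplantable marked graphs with arbitrarily prescribed fundamental groups. In Section~\ref{sec:galois}, we realize every marked $p$-group by number fields. That section follows the strategy of~\cite{Oza,HMR}, extended to prescribed inertia.

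In Section~\ref{sec:inaudible}, we obtain the following for every prime $p$. In each case, the fields have the same zeta function and isomorphic adele rings.
\begin{itemize}
\item Section~\ref{sub:finite}: Fields $K_1,\dots,K_k$ whose groups $\Pi_p(K_i)$ are any given finite $p$-groups, the trivial group included.
\item Section~\ref{sub:infinite}: Fields $K$ and $K'$ such that $p\nmid h(K)$ while $K'$ has an infinite $p$-class field tower. This answers the question above in the negative and is our main result.
\item Section~\ref{sub:regulator}: Pairs whose regulators differ by a factor that is exponential in the degree.
\end{itemize}
The method controls one prime at a time. In particular, we do not claim that the full Hilbert class field tower of $K$ is finite.

\section{The transplantation method}\label{sec:method}

\begin{defn}
A \emph{marked $p$-group} is a finite $p$-group $\Gamma$ together with a homomorphism $\pi\colon\Gamma\to\Z/p^e$, where $e\ge1$, and elements $c_1,\dots,c_m$ of order $p^e$ such that $\pi(c_j)=1$ for all $j$. An element of $\Gamma$ is \emph{marked} if it is conjugate to a power of some $c_j$. For $H\le\Gamma$, we let $H^\flat$ be the normal subgroup of $H$ generated by its marked elements, and we put $\Pi(H)=H/H^\flat$.
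\end{defn}

The Schreier graph of $H$ has vertices $H\gamma$ and, for each $g\in\Gamma$, an edge of color $g$ from $H\gamma$ to $H\gamma g$. This edge is a loop precisely if $\gamma g\gamma^{-1}\in H$, and we mark the loop if $g$ is marked. The colors along a closed walk at the vertex $H$ multiply to an element of $H$. Thus $\Pi(H)$ is what remains of these products once all marked loops are contracted.

\begin{defn}
Two subgroups of $\Gamma$ are \emph{transplantable} if the adjacency matrices of their Schreier graphs are simultaneously similar.
\end{defn}

As in the Trace Theorem of~\cite{Her}, character theory shows that this happens precisely if the matrices have equal traces. The trace of color $g$ is the number of loops of that color, and it only depends on $|H|$ and on the number of conjugates of $g$ in $H$. Hence, $H$ and $H'$ are transplantable whenever there is a bijection $H\to H'$ that sends each element to a $\Gamma$-conjugate. The following consequence is well known.

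\begin{prop}\label{prop:equivalent}
Let $L/F$ be a Galois extension of number fields whose group $\Gamma$ is a $p$-group and all of whose decomposition groups are cyclic. If $H,H'\le\Gamma$ are transplantable, then $L^H$ and $L^{H'}$ have the same zeta function, isomorphic adele rings, and class groups with isomorphic prime-to-$p$ parts.
\end{prop}

\begin{proof}
A finite set with an action of a cyclic group is determined by its permutation character. Hence, $\Gamma/H$ and $\Gamma/H'$ are isomorphic as sets with an action of any decomposition group, that is, $L^H\otimes_FF_v\simeq L^{H'}\otimes_FF_v$ for all places $v$ of $F$. This gives the first two claims. The third is the theorem of Perlis~\cite{Per78} quoted in the introduction.
\end{proof}

\begin{defn}
A Galois extension $L/F$ of number fields with group $\Gamma$ \emph{realizes} the marked $p$-group $\Gamma$ if
\begin{enumerate}
\item $p\nmid h(L)$,
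\item the set $S$ of ramified places of $F$ consists of finite primes not dividing $p$,
\item each $v\in S$ is assigned an index $j$, its \emph{type}, such that $\langle c_j\rangle$ is both the decomposition group and the inertia group of a prime of $L$ above $v$,
\item every type occurs.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:tower}
If $L/F$ realizes $\Gamma$, then $\Pi_p(L^H)\simeq\Pi(H)$ for all $H\le\Gamma$.
\end{prop}

\begin{proof}
Let $K=L^H$. The field $K^{\mathrm{ur},p}L$ is an unramified pro-$p$ extension of $L$, so it equals $L$. Hence, $K^{\mathrm{ur},p}$ is the maximal unramified subextension of $L/K$. The inertia groups of $L/K$ are the groups $H\cap\gamma\langle c_j\rangle\gamma^{-1}$, and they generate $H^\flat$.
\end{proof}

\section{Generating methods}\label{sec:generating}

\begin{Marking}
For any finite $p$-groups $G_1,\dots,G_k$, there is a marked $p$-group $\Gamma$ with pairwise transplantable subgroups $H_1,\dots,H_k$ such that $\Pi(H_i)\simeq G_i$ for all $i$.

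For $(G_1,G_2)=(1,\Z/p)$, one can arrange that $e=1$ and $m=4$, that $H_1$ and $H_2$ are elementary abelian, and that both act simply transitively on $\Gamma/J$ for some subgroup $J\le\Gamma$.
\end{Marking}

The proof occupies this section.

\subsection{Moving relators}

Choose $e\ge1$ such that all $G_i$ have exponent dividing $p^e$, and choose presentations of a common size,
\[
G_i=\langle a_1,\dots,a_d\mid w_{i1},\dots,w_{in}\rangle,\qquad d,n\ge1.
\]
Let $X$ be the free group on $a_1,\dots,a_d,y_1,\dots,y_{n+2}$ in the variety generated by $G_1\times\dots\times G_k\times\Z/p^e$. It embeds in a finite power of this product, so it is a finite $p$-group of exponent $p^e$. Let $x\mapsto\bar x$ be the homomorphism onto $N=(\Z/p^e)^{n+2}$ that sends the $a_l$ to $0$ and the $y_j$ to the standard basis. Let $A$ be its kernel.

Put $m=2n+2$ and
\[
t_j=y_jy_{n+1}y_{n+2}^{-1}\quad(1\le j\le n),\qquad t_{n+j}=y_j\quad(1\le j\le n+2).
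\]
Each $t_j$ has order $p^e$, and $\langle t_j\rangle\cap A=1$. The vectors $\bar t_j$ have coordinate sum $1$ and are pairwise linearly independent modulo $p$. Hence,
\begin{equation}\label{eq:disjoint}
\langle\bar t_j\rangle\cap\langle\bar t_{j'}\rangle=0\qquad\text{for }j\ne j'.
\end{equation}
For $j\le n$, let $\alpha_{ij}$ be the automorphism of $X$ that sends $y_j$ to $w_{ij}y_j$ and fixes the other generators. For $j>n$, let $\alpha_{ij}$ be the identity. Put $t_{ij}=\alpha_{ij}(t_j)$. The normal closure of $t_{i1},\dots,t_{im}$ is that of the $y_j$ and the $w_{ij}$. Since $G_i$ lies in the variety,
\begin{equation}\label{eq:quotient}
X/\langle\!\langle t_{i1},\dots,t_{im}\rangle\!\rangle\simeq G_i.
\end{equation}
The group $\mathcal A$ generated by all $\alpha_{ij}$ acts trivially on $N$. It acts unipotently on the Frattini quotient of $X$, so it is a $p$-group.

\subsection{Substitution}

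The group $X\rtimes\mathcal A$ acts on $A$ by automorphisms. Let $\Lambda\le\mathrm{Sym}(A)$ be generated by these automorphisms and by the left translations of $A$. It is a quotient of $A\rtimes(X\rtimes\mathcal A)$ and hence a $p$-group.

Let $Q_j=N/\langle\bar t_j\rangle$, and choose $h_q\in X$ above each $q\in Q_j$. The map $(q,u)\mapsto h_qu\langle t_j\rangle$ identifies $Q_j\times A$ with $X/\langle t_j\rangle$, so this coset space arises by substituting a copy of $A$ into each point of $Q_j$. If $xh_q=h_{q'}u_0t_j^s$ with $u_0\in A$, then $x\in X$ sends $(q,u)$ to $(q',u_0t_j^sut_j^{-s})$. The action of $X$ is therefore given by a homomorphism
\[
\lambda_j\colon X\to\Lambda\wr Q_j=\Lambda^{Q_j}\rtimes Q_j.
\]

\begin{lem}\label{lem:fusion}
If $\alpha\in\mathcal A$ and $\langle\bar x\rangle\cap\langle\bar t_j\rangle=0$, then $\lambda_j(x)$ and $\lambda_j(\alpha(x))$ are conjugate under $\Lambda^{Q_j}$.
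\end{lem}

\begin{proof}
Both elements induce the translation by $\bar x$ on $Q_j$. By assumption, all its cycles have the same length $r$, the order of $\bar x$. In a wreath product, it suffices to show that the cycle products are conjugate, that is, that the $r$th powers act on each fiber $\{q\}\times A$ by conjugate elements of $\Lambda$. Since $x^r\in A$, they act as the left translations by $h_q^{-1}x^rh_q$ and $h_q^{-1}\alpha(x^r)h_q$. Some element of $X\rtimes\mathcal A$ maps the first of these to the second, and its image in $\Lambda$ conjugates the two translations.
\end{proof}

\begin{proof}[Proof of the Marking Theorem]
Let $\Gamma$ be the group of all
\[
(\nu,g_1,\dots,g_m)\in N\times\prod_j(\Lambda\wr Q_j)
\]
such that each $g_j$ projects to the image of $\nu$ in $Q_j$. The kernel of $\Gamma\to N$ is $B=\prod_j\Lambda^{Q_j}$. We define homomorphisms $X\to\Gamma$ by
\[
\iota_0(x)=\bigl(\bar x,(\lambda_j(x))_j\bigr),\qquad
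\iota_i(x)=\bigl(\bar x,(\lambda_j(\alpha_{ij}^{-1}(x)))_j\bigr)\quad(1\le i\le k).
\]
They are injective because $\ker\lambda_j\cap A\subseteq\langle t_j\rangle\cap A=1$. Put $H_i=\iota_i(X)$ and $c_j=\iota_0(t_j)$, and let $\pi$ be the coordinate sum of $\nu$. This is a marked $p$-group.

A cyclic $p$-group has at most one subgroup of order $p$. By~\eqref{eq:disjoint}, each $x\in X$ therefore has at most one index $j$ with $\langle\bar x\rangle\cap\langle\bar t_j\rangle\ne0$. Put $f_i(x)=\alpha_{ij}(x)$ if there is such an index, and $f_i(x)=x$ otherwise. The map $f_i$ permutes each fiber of $X\to N$, so it is bijective. The elements $\iota_i(f_i(x))$ and $\iota_0(x)$ agree in the component belonging to that index, and Lemma~\ref{lem:fusion} applies to all other components. Hence, they are conjugate under $B$. It follows that each $H_i$ is transplantable to $\iota_0(X)$.

Taking $x=t_j$, we see that $\iota_i(t_{ij})$ is marked. Conversely, suppose that $\iota_i(x)$ is conjugate to a power of $c_j$. The $j$th component of $c_j$ has a fixed point on $X/\langle t_j\rangle$, so the same holds for $\lambda_j(\alpha_{ij}^{-1}(x))$. This means that $x$ is conjugate in $X$ to a power of $t_{ij}$. Thus $H_i^\flat$ is the image of the normal closure of $t_{i1},\dots,t_{im}$, and~\eqref{eq:quotient} gives $\Pi(H_i)\simeq G_i$.

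For $(G_1,G_2)=(1,\Z/p)$, take $e=d=n=1$, $w_{11}=a_1$ and $w_{21}=a_1^p$. Then $X\simeq\Fp^4$ and $A=\langle a_1\rangle$. The group $\Lambda$ consists of translations, so $B$ is elementary abelian. For $i=1,2$, we have $\Gamma=BH_i$ and $H_i\cap B=\langle\iota_0(a_1)\rangle$. Let $J$ be a hyperplane of $B$ that does not contain $\iota_0(a_1)$. Then $J\cap H_i=1$ and $H_iJ=\Gamma$, as required.
\end{proof}

\section{Transplantability and Galois extensions}\label{sec:galois}

We write $E_K$ for the unit group of $K$, $r(K)$ for its number of infinite places, $G_K$ for its absolute Galois group, and $\rk$ for the $p$-rank of a finite abelian group. By class field theory, we identify $\Fp$-valued characters of local and global Galois groups with characters of $F_v^\times$ and of the idele class group. All base fields $F$ will satisfy the following condition, which passes to extensions of $p$-power degree.

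\begin{Assumption}
If $p$ is odd, then $\mu_p\not\subset F$. If $p=2$, then $\sqrt{-1}\in F$.
\end{Assumption}

In particular, infinite places split in all Galois $p$-extensions of $F$.

\subsection{Units and auxiliary primes}\label{sub:units}

In this subsection and the next, $L/F$ is Galois with a $p$-group $\Gamma$ and $p\nmid h(L)$. Moreover, $S$ is a finite set of finite primes of $F$ not dividing $p$, and it contains all ramified primes. We consider the finite $\Fp$-vector spaces
\[
U=E_L/E_L^p,\qquad V=\{x\in F^\times: p\mid v(x)\text{ for all finite }v\notin S\}/F^{\times p}.
\]
Let $\iota\colon V\to L^\times/L^{\times p}$ be the natural map, and let $W$ be the subspace generated by $U$ and $\iota(V)$. For $H\le\Gamma$, we write $\Sigma_H=\sum_{h\in H}h$, and $\aug_H$ denotes the augmentation ideal of $\Fp[H]$.

The ring $\Fp[\Gamma]$ is self-injective with socle $\Fp\Sigma_\Gamma$. Hence, the largest rank of a free direct summand of a finite $\Fp[\Gamma]$-module $M$ is $\dim\Sigma_\Gamma M$. We call it the free rank of $M$.

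\begin{lem}\label{lem:free}
The free rank of $U$ is at least $r(F)-|S|-\kappa(\Gamma)$, where $\kappa(\Gamma)\ge0$ only depends on $\Gamma$.
\end{lem}

\begin{proof}
Let $\mathcal U_L$ be the group of unit ideles and $C_L$ the idele class group. The map $\mathcal U_L\to C_L$ has kernel $E_L$ and cokernel $\Cl(L)$, which has order prime to $p$. We obtain an exact sequence
\[
\hat H^{-1}(\Gamma,C_L)\to E_F/N_{L/F}E_L\to\hat H^0(\Gamma,\mathcal U_L).
\]
The first group is $H_2(\Gamma,\Z)$ by Tate's theorem. The last one is a sum of at most $|S|$ cyclic groups since the ramification is tame. Moreover, $\dim E_F/E_F^p\ge r(F)-1$, and the kernel of $E_F/E_F^p\to U$ embeds in $H^1(\Gamma,\mu_p(L))$, which has dimension at most $|\Gamma|$. Therefore,
\[
\dim\Sigma_\Gamma U\ge r(F)-1-|S|-\rk H_2(\Gamma,\Z)-|\Gamma|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:characters}
For each place $v$ of $F$, let $\chi_v\colon F_v^\times\to\Fp$ be a character, with almost all $\chi_v$ unramified. Suppose that $\sum_v\chi_v(x)=0$ for all $x\in V$. Then there is a character $\chi\colon G_F\to\Fp$ which equals $\chi_v$ at each $v\in S$ and differs from $\chi_v$ by an unramified character at every other finite $v$.
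\end{lem}

\begin{proof}
Let $\mathbb I$ be the idele group and $\mathbb I_S$ the open subgroup of ideles that are units at all finite $v\notin S$. If $xy^p\in\mathbb I_S$ with $x\in F^\times$ and $y\in\mathbb I$, then $x$ represents an element of $V$. Hence, $\sum_v\chi_v$ vanishes on $\mathbb I_S\cap F^\times\mathbb I^p$, and its restriction to $\mathbb I_S$ extends to a character of $\mathbb I/F^\times\mathbb I^p$.
\end{proof}

Let $\varphi\colon W\to\Fp$ be any linear form. As $[L(\mu_p):L]$ is prime to $p$, the space $W$ injects into $L(\mu_p)^\times/L(\mu_p)^{\times p}$. We apply Kummer theory and Chebotarev's theorem to primes of $L(\mu_p)$ of absolute degree one. This yields infinitely many primes $q\notin S$ of $F$ with $q\nmid p$ that split completely in $L(\mu_p)$ and have the following property. For some prime $\mathfrak q\mid q$ of $L$ and some isomorphism $k_{\mathfrak q}^\times/k_{\mathfrak q}^{\times p}\simeq\Fp$, the $p$th power residue symbol at $\mathfrak q$ equals $\varphi$ on $W$. We say that $q$ \emph{represents} $\varphi$.

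Such a prime provides two maps. First, the symbol extends to a ramified character $\theta_q$ of $F_q^\times=L_{\mathfrak q}^\times$ with
\begin{equation}\label{eq:theta}
\theta_q(x)=\varphi(\iota x)\qquad\text{for }x\in V.
\end{equation}
Second, the symbols at all the primes $\gamma\mathfrak q$ combine to a $\Gamma$-homomorphism
\begin{equation}\label{eq:Phi}
\Phi\colon U\to\Fp[\Gamma],\qquad\Phi(u)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}u)\,\gamma.
\end{equation}
Every $\Gamma$-homomorphism $U\to\Fp[\Gamma]$ is of this form for a unique linear form on $U$.

Let $T$ be a finite set of such primes, let $\Phi_T$ be the tuple of their maps~\eqref{eq:Phi}, and let $K=L^H$. The primes of $K$ above $q$ correspond to the cosets $H\gamma$. Let $\Cl_T(K)$ be the ray class group modulo the product of all primes above $T$. The kernel of $\Cl_T(K)\to\Cl(K)$ is the product of the multiplicative groups of their residue fields modulo $E_K$. Hence,
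\begin{equation}\label{eq:ray}
\rk\Cl_T(K)\ge\dim\coker\bigl(\Phi_T\colon E_K\to(\Fp[\Gamma]^H)^T\bigr),
\end{equation}
with equality if $p\nmid h(K)$.

\begin{lem}\label{lem:cyclic}
Let $K$ be a number field and $T$ a finite set of finite primes not dividing $p$ such that $\rk\Cl_T(K)\le1$. If $M/K$ is a non-trivial cyclic $p$-extension that is unramified outside $T$ and totally ramified at some prime, then $p\nmid h(M)$.
\end{lem}

\begin{proof}
The $p$-Hilbert class field $M'$ of $M$ is a Galois $p$-extension of $K$ unramified outside $T$. Its group has a cyclic Frattini quotient, so it is cyclic. Some inertia group surjects onto $\Gal(M/K)$ and is therefore all of $\Gal(M'/K)$. As $M'/M$ is unramified, $M'=M$.
\end{proof}

The next choice of a linear form is adapted from~\cite{HMR}.

\begin{lem}\label{lem:form}
Let $Y\subseteq U$ be a free submodule of rank $|\Gamma|$. Let $\delta\colon V\to\Fp$ be a linear form that vanishes on $\ker\iota$ and on $N_{L/F}E_L$. Then there is a linear form $\varphi$ on $W$ with $\varphi\circ\iota=-\delta$ and $\Phi(Y)=\aug_\Gamma$.
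\end{lem}

\begin{proof}
Let $(u_g)_{g\in\Gamma}$ be a basis of $Y$, and define $\varphi$ on $Y$ by $\Phi(u_g)=g-1$. On $\iota(V)$, it is defined by $\varphi\circ\iota=-\delta$. The intersection $Y\cap\iota(V)$ lies in $Y^\Gamma=\Sigma_\Gamma Y$, where both prescriptions give $0$. Hence, they have a common extension to $W$.
\end{proof}

\subsection{Lifting}

Let $\rho\colon G_F\to\Gamma$ be the projection, and let
\[
0\to\Fp\to\widetilde\Gamma\to\Gamma\to1
\]
be a central extension. For each $v\in S$, suppose we are given a lift $\psi_v$ to $\widetilde\Gamma$ of the restriction of $\rho$ to a decomposition group, such that
\begin{equation}\label{eq:nogrowth}
\text{the image of inertia under $\psi_v$ meets $\Fp$ trivially.}
\end{equation}
At the other finite places, we choose unramified lifts $\psi_v$, and at the infinite places trivial ones. The group $H^2(G_F,\Fp)$ injects into the sum of its localizations~\cite[Chapter~IX, \S1]{NSW}, so $\rho$ has a global lift $\psi_0$. Each $\psi_v$ is the twist of $\psi_0$ by a local character $\chi_v$, and almost all $\chi_v$ are unramified. We define
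\[
\delta\colon V\to\Fp,\qquad\delta(x)=\sum_v\chi_v(x).
\]

\begin{Lifting}
Suppose that $U$ has free rank at least $|\Gamma|$ and that $\delta$ vanishes on $\ker\iota$. Then $\rho$ has a surjective lift $\psi\colon G_F\to\widetilde\Gamma$ such that
\begin{enumerate}
\item $\psi$ restricts to $\psi_v$ at each $v\in S$,
\item $\psi$ is ramified at exactly one prime $q\notin S$, we have $q\nmid p$, and the decomposition and inertia groups at $q$ both equal the central subgroup $\Fp$,
\item the fixed field $M$ of $\ker\psi$ satisfies $p\nmid h(M)$.
\end{enumerate}
\end{Lifting}

\begin{proof}
We first show that $\delta$ vanishes on $N_{L/F}E_L$. The restriction $\psi_0|_{G_L}$ is a character with values in $\Fp$, and it is invariant under conjugation by $G_F$. Let $w\mid v$ be a place of $L$. By~\eqref{eq:nogrowth}, the sum of $\chi_v\circ N_{L_w/F_v}$ and the local component of $\psi_0|_{G_L}$ at $w$ is unramified. For $u\in E_L$, the reciprocity law therefore gives
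\[
\delta(N_{L/F}u)=\sum_w\chi_v(N_{L_w/F_v}u)=-\sum_w(\psi_0|_{G_L})_w(u)=0.
\]

Take $\varphi$ as in Lemma~\ref{lem:form} and a prime $q$ that represents it. By~\eqref{eq:theta}, Lemma~\ref{lem:characters} applies to the family $(\chi_v)_v$ with $\chi_q$ replaced by $\chi_q+\theta_q$. Let $\psi$ be the twist of $\psi_0$ by the resulting character. It satisfies (1), and it satisfies (2) because $q$ splits completely in $L$. In particular, $\psi$ is surjective.

The extension $M/L$ has degree $p$. By~\eqref{eq:nogrowth}, it is ramified exactly at the primes above $q$. Since $\Phi(U)\supseteq\aug_\Gamma$, the equality case of~\eqref{eq:ray} gives $\rk\Cl_{\{q\}}(L)\le1$. Lemma~\ref{lem:cyclic} now yields (3).
\end{proof}

For odd $p$, Assumption~A gives $\mu_p(L)=1$, so $\ker\iota=0$ and the condition on $\delta$ is empty. For $p=2$, the kernel consists of the classes of those $x$ with $\sqrt x\in L$.

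\subsection{Realization}

\begin{Realization}
Let $\Gamma$ be a marked $p$-group with $m$ marks $c_1,\dots,c_m$. There are arbitrarily large integers $r_0$ for which $\Gamma$ has realizations $L/F$ with $|S|$ arbitrarily large, such that $F$ satisfies Assumption~A, $r(F)=r_0|S|$, and at least $|S|/(2m)$ primes of $S$ have any given type.
\end{Realization}

\begin{proof}
Factor $\pi$ as a chain of surjections
\[
\Gamma=\Gamma_\ell\to\dots\to\Gamma_1\to\Gamma_0=\Z/p^e
\]
with central kernels of order $p$. Each $c_j$ has order $p^e$ in every $\Gamma_s$.

Let $F_0$ be a layer of the cyclotomic $\Z_p$-extension of $\Q$ if $p$ is odd, and of $\Q(\sqrt{-1})$ if $p=2$. Then $p\nmid h(F_0)$ by~\cite{Iwa}. We take any layer for which $r_0=r(F_0)$ is at least $|\Gamma_s|+\kappa(\Gamma_s)+2$ for all $s$. Choose a prime $v_0\nmid p$ that splits completely in $F_0(\mu_{p^e},E_{F_0}^{1/p^e})$. The $p$-part of the ray class group modulo $v_0$ is cyclic of order divisible by $p^e$. We obtain a cyclic extension of degree $p^e$ that is totally ramified at $v_0$ and unramified elsewhere. Its class number is prime to $p$ by Lemma~\ref{lem:cyclic}. Let $\eta$ be its local character at $v_0$, with values in $\Z/p^e$.

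In the following, $F$ is always obtained from $F_0$ by successive extensions of degree $p$ in which $v_0$ splits completely, and $S$ is the set of primes above $v_0$. Thus $r(F)=r_0|S|$. We apply the Lifting Lemma to one of the groups $\Gamma_s$, and to $S$ or to $S$ with one prime added. By Lemma~\ref{lem:free}, the free rank of $U$ is then at least
\[
r_0|S|-|S|-1-\kappa(\Gamma_s)\ge|\Gamma_s|.
\]
Hence, only the condition on $\delta$ has to be checked. We use three operations on an extension $L/F$ with group $\Gamma_s$ that has $p\nmid h(L)$ and is unramified outside $S$.

\emph{(a) Base change.} Apply the lemma to $\Gamma_s\times\Fp$ with the lifts $(\rho,0)$ at all places, so that $\delta=0$. Let $F'$ be the fixed field of $\Gamma_s\times0$. It has degree $p$ over $F$, the primes of $S$ split in it, and $M=LF'$. The extension $LF'/F'$ has group $\Gamma_s$, is unramified outside the primes above $S$, and has the same local behavior there as $L/F$. Moreover, $p\nmid h(LF')$.

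We start by applying (a) to the $\Gamma_0$-extension as often as we like, but at least until $|S|\ge m$. We then distribute the $m$ types over $S$ as evenly as possible. From now on, primes inherit the type of the prime below them, so the proportions stay fixed. We prove by induction on $s$ that there is an extension as above with group $\Gamma_s$ whose local homomorphism at each prime of type $j$ is conjugate to $c_j^{\eta}$. This holds for $s=0$, and the case $s=\ell$ is the theorem.

\emph{(b) Passing to $\Gamma_{s+1}$.} At a prime of type $j$, lift the local homomorphism to the corresponding conjugate of $c_j^\eta$ in $\Gamma_{s+1}$. This satisfies~\eqref{eq:nogrowth}. Perform (a), restrict $\psi_0$ to $G_{F'}$, and compose all $\chi_v$ with the local norms. The new linear form $\delta'$ satisfies
\[
\delta'(x)=\delta(N_{F'/F}x)=p\,\delta(x)=0\qquad\text{for }x\in V.
\]
For $p=2$, the kernel of $\iota$ over $F'$ corresponds to the quadratic characters of $\Gamma_s$ by Kummer theory. It is therefore represented by elements $x\in F$ with $\sqrt x\in L$, and these lie in $V$. Hence, the Lifting Lemma applies over $F'$ for every $p$. It gives $\psi\colon G_{F'}\to\Gamma_{s+1}$ with the desired local behavior, except for one additional ramified prime $q$. Its field $M$ has $p\nmid h(M)$.

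\emph{(c) Absorbing $q$.} The restriction $\nu$ of $\psi$ to a decomposition group at $q$ is a ramified character with values in $\Fp$. Apply the lemma to $M/F'$ and to the extension $\Gamma_{s+1}\times\Fp$, with $q$ added to $S$. Use the lift $(\psi,\nu)$ at $q$ and the lifts $(\psi,0)$ elsewhere. Then~\eqref{eq:nogrowth} holds, and $\delta(x)=\nu(x)$.

For $p=2$, write the completion of $M$ at $q$ as $F'_q(\sqrt\varpi)$. An element of $\ker\iota$ is locally equal to $1$ or $\varpi$ modulo squares. Since $-1$ is a square, $\varpi$ is a norm from $F'_q(\sqrt\varpi)$. Thus $\delta$ vanishes on $\ker\iota$.

We obtain a field $M'$ with group $\Gamma_{s+1}\times\Fp$ over $F'$ and with $p\nmid h(M')$. Let $F''$ be the fixed field of $\Gamma_{s+1}\times0$. The primes above $v_0$ split in $F''$. The inertia group at $q$ is $\{(z,z):z\in\Fp\}$, and the one at the new auxiliary prime is $0\times\Fp$. Both meet $\Gamma_{s+1}\times0$ trivially. Hence, $M'/F''$ is ramified only above $v_0$, which completes the induction.
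\end{proof}

\section{Inaudible properties}\label{sec:inaudible}

\subsection{One cannot hear the fundamental group of a number ring}\label{sub:finite}

For $k=1$, the following statement is Ozaki's theorem.

\begin{thm}\label{thm:finite}
For any finite $p$-groups $G_1,\dots,G_k$, there are number fields $K_1,\dots,K_k$ with the same zeta function and isomorphic adele rings such that $\Pi_p(K_i)\simeq G_i$ for all $i$. The prime-to-$p$ parts of their class groups are isomorphic.
\end{thm}

\begin{proof}
Take $\Gamma$ and $H_1,\dots,H_k$ from the Marking Theorem, and let $L/F$ realize $\Gamma$. Propositions~\ref{prop:equivalent} and~\ref{prop:tower} apply to the fields $K_i=L^{H_i}$.
\end{proof}

In particular, the zeta function does not determine whether $p$ divides the class number, nor the length of a finite $p$-class field tower.

\subsection{One cannot hear whether a class field tower is finite}\label{sub:infinite}

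\begin{thm}\label{thm:infinite}
For every prime $p$, there are $\varepsilon>0$ and pairs of number fields $K,K'$ of arbitrarily large degree $n$, with the same zeta function and isomorphic adele rings, such that
\[
p\nmid h(K)\qquad\text{and}\qquad\rk\Cl(K')\ge\varepsilon n.
\]
For large $n$, the $p$-class field tower of $K'$ is infinite, whereas that of $K$ is trivial.
\end{thm}

In a realization, all intermediate fields have finite towers. The idea is to let a positive proportion of the ramified primes reproduce the difference between $\Pi(H_1)$ and $\Pi(H_2)$ after one more base change.

We fix $\Gamma$, $H_1$, $H_2$ and $J$ as in the second part of the Marking Theorem. Thus $c_1,\dots,c_4$ have order $p$, $\Pi(H_1)=1$ and $\Pi(H_2)\simeq\Z/p$. Let $\omega$ be the base point of $\Gamma/J$. Consider the connected graph with vertex set $\Gamma/J$ that has an edge $\gamma e_g$ from $\gamma\omega$ to $\gamma g\omega$ for all $\gamma,g\in\Gamma$. Its module $C$ of $1$-chains over $\Fp$ is free over $\Fp[\Gamma]$ with basis $(e_g)_{g\in\Gamma}$. Let $Z\subseteq C$ be the module of cycles. It contains the $c_j$-invariant cycle
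\[
z_j=(1+c_j+\dots+c_j^{p-1})\,e_{c_j}.
\]
We put $b=|\Gamma|^2\ge\dim Z$ and
\[
P=\Fp[\Gamma]^b\oplus\bigoplus_{j=1}^4\Fp[\Gamma/\langle c_j\rangle].
\]
Let $\Theta\colon P\to C$ be a $\Gamma$-homomorphism that maps the free summand onto $Z$ and the trivial coset of $\langle c_j\rangle$ to $z_j$.

\begin{lem}\label{lem:gadget}
For $H\in\{H_1,H_2\}$, we have $C^H/\Theta(P^H)\simeq\Pi(H)$.
\end{lem}

\begin{proof}
As $C$ is free, $\Sigma_H$ identifies the coinvariants $C_H$ with $C^H$. The $H$-invariants of the free summand of $P$ are mapped onto $\Sigma_HZ$. Since $H$ acts simply transitively on the vertices, the boundary map gives $C/Z\simeq\aug_H$. Since $H$ is elementary abelian, we obtain
\[
C^H/\Sigma_HZ\simeq(C/Z)_H\simeq\aug_H/\aug_H^2\simeq H.
\]
If an edge leads from a vertex to its translate by $x\in H$, then $\Sigma_H$ times this edge corresponds to $x$.

The $H$-invariants of $\Fp[\Gamma/\langle c_j\rangle]$ are spanned by the orbit sums of the cosets $\gamma\langle c_j\rangle$. Put $x=\gamma c_j\gamma^{-1}$. If $x\notin H$, then the orbit is free, and its sum is mapped to $\Sigma_H\gamma z_j\in\Sigma_HZ$. If $x\in H$, then the orbit sum is mapped to
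\[
\sum_{h\in H/\langle x\rangle}h\gamma z_j=\Sigma_H\,\gamma e_{c_j}.
\]
The edge $\gamma e_{c_j}$ leads from $\gamma\omega$ to $x\gamma\omega$, so this element corresponds to $x$. Hence, $\Theta(P^H)/\Sigma_HZ$ corresponds to $H^\flat$.
\end{proof}

Next, we find many copies of $P$ among the units. Results on the realization of Galois modules as unit groups can be found in~\cite{KO}, but we only need the following direct argument.

Fix $r_0\ge b+|\Gamma|+\kappa(\Gamma)+1$ as in the Realization Theorem, and let $L/F$ be one of the realizations provided there, with $|S|\ge48$. Put $s=\lfloor|S|/8\rfloor-1$.

\begin{lem}\label{lem:summand}
There is a decomposition of $\Fp[\Gamma]$-modules $U=P^s\oplus Y\oplus U'$, with $Y$ free of rank $|\Gamma|$, such that for each $H\le\Gamma$, every element of $(P^s\oplus Y)^H$ is the class of a unit of $L^H$.
\end{lem}

\begin{proof}
Choose $S'\subset S$ with exactly $s$ primes of each type. Every type also occurs in $S\setminus S'$. For $v\in S'$ of type $j$, fix a prime $w_v\mid v$ of $L$ with inertia group $I_v=\langle c_j\rangle$. All primes of $L$ above $v$ have the same residue field as $v$. Their $p$th power residue symbols therefore give a $\Gamma$-homomorphism
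\[
\mathrm{res}\colon U\to P'=\bigoplus_{v\in S'}\Fp[\Gamma/I_v].
\]

Fix $v\in S'$, and let $M=L^{I_v}$. The primes that ramify in $L/M$ correspond to the set $\mathcal R$ of primes of $L$ fixed by $I_v$ that lie above $S$. Since $L/M$ is ramified of degree $p$ and $p\nmid h(L)$, we have $p\nmid h(M)$. Every elementary abelian $p$-extension of $M$ unramified outside $\mathcal R$ becomes unramified over $L$ by Abhyankar's lemma, so it lies in $L$. By class field theory, the residue symbols thus map $E_M$ onto a hyperplane of $\Fp^{\mathcal R}$. All coefficients of its equation are non-zero because all primes of $\mathcal R$ ramify in $L/M$. As $\mathcal R$ contains a prime above $S\setminus S'$, there is $u_v\in E_M$ whose symbol is non-zero at $w_v$ and zero at all other primes of $\mathcal R$ above $S'$.

Let $\sigma\colon P'\to U$ be the $\Gamma$-homomorphism that sends the trivial coset of $I_v$ to $u_v$. On $\Gamma$-coinvariants, $\mathrm{res}\circ\sigma$ is given by the matrix whose $(v,v')$-entry is the sum of the symbols of $u_v$ at the primes above $v'$. These symbols are constant on $I_v$-orbits, so only the primes of $\mathcal R$ contribute. The matrix is therefore diagonal and invertible. By Nakayama's lemma, $\mathrm{res}\circ\sigma$ is an automorphism, and $\sigma(P')$ is a direct summand of $U$.

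Since $\Sigma_\Gamma P'=0$, a complement of $\sigma(P')$ has the same free rank as $U$. By Lemma~\ref{lem:free}, this rank is at least $(r_0-1)|S|-\kappa(\Gamma)\ge sb+|\Gamma|$, which gives the decomposition. The summand $P^s\oplus Y$ is a permutation module, and each of its basis vectors is represented by a unit that is fixed by the stabilizer of this vector. Hence, every $H$-orbit sum is represented by a product of conjugate units that lies in $L^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $K_i=L^{H_i}$, and note that $p\nmid h(K_1)$ by Proposition~\ref{prop:tower}. Put $t=s|\Gamma|$, and let
\[
\Phi_*=(\Phi_1,\dots,\Phi_t)\colon U\to C^s=\Fp[\Gamma]^t
\]
be equal to $\Theta$ on each copy of $P$ and zero on $Y\oplus U'$. Extend the corresponding linear forms to forms $\varphi_1,\dots,\varphi_t$ on $W$. Lemma~\ref{lem:form} with $\delta=0$ gives a form $\varphi'$ with $\varphi'\circ\iota=0$ and $\Phi'(Y)=\aug_\Gamma$. Put $\varphi_0=\varphi'-\varphi_1-\dots-\varphi_t$, and let $T=\{q_0,\dots,q_t\}$ consist of distinct primes that represent $\varphi_0,\dots,\varphi_t$.

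By~\eqref{eq:theta}, the sum of the characters $\theta_{q_0},\dots,\theta_{q_t}$ vanishes on $V$. Lemma~\ref{lem:characters} yields a cyclic extension $F'/F$ of degree $p$ that is ramified exactly at $T$. The extension $LF'/F'$ has group $\Gamma$, and its decomposition groups are cyclic. By Proposition~\ref{prop:equivalent}, the fields
\[
K=K_1F'\qquad\text{and}\qquad K'=K_2F'
\]
have the same zeta function and isomorphic adele rings. In order to use~\eqref{eq:ray}, we replace $\Phi_T$ by $(\Phi',\Phi_*)$, which only changes the coordinates on the target. It remains to consider the cokernels of
\[
(\Phi',\Phi_*)\colon E_{K_i}\to\Fp[\Gamma]^{H_i}\oplus(C^{H_i})^s\qquad(i=1,2).
\]

Let $i=1$. By Lemmas~\ref{lem:gadget} and~\ref{lem:summand}, the image projects onto the second summand. The units that represent $Y^{H_1}=\Sigma_{H_1}Y$ are mapped onto $\Sigma_{H_1}\aug_\Gamma\oplus0$, which is a hyperplane of the first summand. Hence, the cokernel has dimension at most $1$, and $\rk\Cl_T(K_1)\le1$. Lemma~\ref{lem:cyclic}, applied to $K/K_1$, gives $p\nmid h(K)$.

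Let $i=2$. The classes of the units of $K_2$ lie in $U^{H_2}$, so $\Phi_*$ maps them into $\Theta(P^{H_2})^s$. By Lemma~\ref{lem:gadget}, the cokernel surjects onto $\Pi(H_2)^s\simeq\Fp^s$. Hence, $K_2$ has an elementary abelian extension of degree $p^s$ that is unramified outside $T$. All primes above $T$ ramify in $K'/K_2$, so this extension becomes unramified over $K'$ by Abhyankar's lemma. Therefore,
\[
\rk\Cl(K')\ge s-1\ge|S|/8-3\ge|S|/16.
\]
On the other hand, $n=[K':\Q]\le2r(K')=2p\,[\Gamma:H_2]\,r_0|S|$. Since $\Gamma$ and $r_0$ are fixed and $|S|$ is arbitrarily large, the first claim holds with $\varepsilon=1/(32p\,[\Gamma:H_2]\,r_0)$.

By the theorem of Golod and Shafarevich in the form of~\cite{Roq}, the $p$-class field tower of $K'$ is infinite if $\rk\Cl(K')\ge2+2\sqrt{r(K')+1}$. This holds for large $n$ because $r(K')\le n$.
\end{proof}

For odd $p$, all these fields are totally real.

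\subsection{One cannot hear the size of the regulator}\label{sub:regulator}

The zeta function determines the product of the class number $h$ and the regulator $R$. For the pairs in Theorem~\ref{thm:infinite}, Proposition~\ref{prop:equivalent} shows that the prime-to-$p$ parts of the class numbers agree. Hence,
\[
\frac{R(K)}{R(K')}=\frac{h(K')}{h(K)}\ge p^{\varepsilon n}.
\]
In conclusion, the adele ring of a number field of degree $n$ does not determine its regulator even up to a factor $e^{o(n)}$.

\end{document}
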